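\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\textup{Id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Diameters of unipotent groups]{Exact and asymptotic diameters of
unipotent groups of classical type over $\Z/p\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $U$ be the maximal unipotent subgroup of a classical Chevalley group
of rank $n$ over $\F_p$, generated by its simple root elements. Ellenberg
and Tymoczko proved that the diameter of $U$ has order $np+n^2\log p$. We
show that it is exactly $n(p-1)/2$ once $p$ exceeds a constant multiple of
$n\log n$, and that this range is optimal up to the constant. In type $A_n$
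we show that the threshold is sharp, and we give an asymptotic formula for
the diameter as $p\to\infty$, uniformly in $n$.
(Keywords: diameter, Cayley graph, unitriangular group. AMS
classification: 20G40, 05C25, 20F65)
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a symmetric generating set of a group. The {\em length}
$|g|$ of an element $g$ is the least number of letters from $\Sigma$ whose
product is $g$. In a finite group the greatest length is the
{\em diameter} of the Cayley graph. The diameter of an abelian quotient is
always a lower bound for it. We ask when this bound is attained, and what
replaces it when it is not.

Throughout, $U$ is the unipotent subgroup of a Borel subgroup in a
Chevalley group of classical type and rank $n$ over $\Z/p\Z$. Unless we say
otherwise, $p$ is an odd prime. The generators are $x_i^{\pm1}$, where
$x_i=\varepsilon_{\alpha_i}(1)$ is the root element attached to the $i$th
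simple root. In type $A_n$, the group $U$ consists of the upper
unitriangular matrices of size $n+1$, and $x_i=\Id+E_{i,i+1}$. Since $U$
maps onto $(\Z/p\Z)^n$, we have $\diam U\ge n\lfloor p/2\rfloor$.

Ellenberg and Tymoczko \cite{ET}, extending earlier work of Ellenberg in
type $A_n$, proved that
\begin{equation}\label{ET}
c(np+n^2\log p)\le\diam U\le C(np+n^2\log p)
\end{equation}
with absolute constants $c,C>0$. Their argument gives the more precise
upper bound $np/2+O(n\sqrt p\log^2p+n^2\log p)$. For nilpotent groups of
bounded class with boundedly many generators, El-Baz and Pagano \cite{EP}
showed that the diameter is $D+O(\sqrt D)$, where $D$ is the diameter of
the abelianization; see also \cite{BT}, and \cite[\S4]{HHS} for
quantitative estimates on nilpotent Cayley graphs. Computations in
\cite{Cay} found the diameter to be exactly $n\lfloor p/2\rfloor$ in type
$A_2$ for all moduli $8\le p\le50$, and in type $A_3$ for all moduli
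$12\le p\le31$. Our first theorem removes the error term in every rank.

\begin{thm}\label{exact}
There are absolute constants $c,C>0$ such that, in every classical type,
\[
n\lfloor p/2\rfloor\le\diam U\le
\max\bigl(n\lfloor p/2\rfloor,\;Cn^2\log p\bigr).
\]
The equality $\diam U=n\lfloor p/2\rfloor$ holds if $p\ge Cn\log 2n$ and
fails if $p\le cn\log n$. In type $A_n$, the displayed bounds and the
sufficient condition for equality hold for every modulus $p\ge2$, prime or
not.
\end{thm}

In type $A_n$ we also identify the constants, in terms of growth in
integer matrix groups. Let $\Gamma_w$ be the group of upper unitriangular
$w\times w$ matrices over $\Z$, where $w\geq3$, with generators
$x_1^{\pm1},\dots,x_{w-1}^{\pm1}$. Put $\|g\|=\sum_i|g_{i,i+1}|$, and call
a word {\em positive} if it contains no inverse letters. Let
$\rho(w,H,\lambda)$ be the least $R$ such that at least $e^H$ elements of
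$\Gamma_w$ satisfy $|g|\le R$ and $\|g\|\ge\lambda H$. Let $\rho^+(w,H)$ be
the least $R$ such that the positive words of length $R$ take at least
$e^H$ values. For $\lambda\ge0$ define the monotone limits
\[
F(\lambda)=\lim_{K\to\infty}\ \inf_{H\ge Kw^2}\frac{\rho(w,H,\lambda)}{H},
\qquad
\lambda_*=\lim_{K\to\infty}\ \inf_{H\ge Kw^2}\frac{\rho^+(w,H)}{H},
\]
where the infima are over both $w$ and $H$.

\begin{thm}\label{asymptotic}
Let $U$ have type $A_n$. Put $\lambda=(p-1)/((n+1)\log p)$, so that
$\lambda\log|U|=n(p-1)/2$.
\begin{enumerate}
\item[(a)] As $p\to\infty$, uniformly in $n$,
\[
\diam U=(1+o(1))\,F(\lambda)\log|U|.
\]
\item[(b)] Let $\epsilon>0$, and let $n$ be large in terms of $\epsilon$.
The equality $\diam U=n(p-1)/2$ holds if $p\ge(\lambda_*+\epsilon)n\log n$
and fails if $p\le(\lambda_*-\epsilon)n\log n$.
\item[(c)] We have $1/\log7\le F(0)\le1/\log3$ and
$1/\log4\le\lambda_*\le1/\log2$.
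\end{enumerate}
\end{thm}

For instance, if $p\to\infty$ and $p=o(n\log n)$, then
$\diam U\sim\frac12F(0)\,n^2\log p$. For large $n$, the diameter equals
$n(p-1)/2$ when $p\ge1.45\,n\log n$ and is larger when
$p\le0.72\,n\log n$. We do not have closed forms for $F$ and $\lambda_*$.
Nor do we determine the leading constant when $p$ is bounded, or the
analogues of Theorem \ref{asymptotic} in types $B_n$, $C_n$ and $D_n$.

The rest of this section sets up notation and states our two upper bounds
as Propositions \ref{positive} and \ref{upper}. They are proved in the
second and third sections. The fourth section gives the matching lower
bound and proves Theorem \ref{asymptotic}. An appendix describes the matrix
representations that we use.

Several ideas are borrowed. Treating one row or column at a time, by means
of binary expansions and commutators of length $\sqrt p$, comes from
\cite{ET}. The linear dependence of a row on the rows below it is central
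to the work of Peres and Sly \cite{PS} and of Nestoridi and Sly \cite{NS}
on the associated random walk. The words in Lemma \ref{bounded} are
modelled on Mal'cev's semigroup laws \cite{M}. The hashing in Lemma
\ref{strip} is the usual extraction of randomness from a block source
\cite{CG,ILL}.

\subsection{Properties of the generators}\label{gens}

Let $a_i:U\to\Z/p\Z$ be the homomorphism that counts the exponent of $x_i$.
The {\em content} of a positive word records how often each $x_i$ occurs.
For any choice of signs there is an automorphism of $U$ sending each $x_i$
to $x_i^{\pm1}$, namely conjugation by an element of the adjoint torus. We
call this a {\em sign change}. It is also defined on $\Gamma_w$. When a
word acts on a vector or a matrix, we call its letters {\em moves} and list
them in the order in which they are performed.

\begin{proposition}\label{positive}
There is an absolute constant $C_0$ with the following property. Suppose
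that the type is $A_n$ and $p\ge2$ is any integer, or that the type is
$B_n$, $C_n$ or $D_n$ and $p>3$ is prime. Put
\[
\kappa(n)=\lceil C_0(n+\sqrt p)\log p\rceil.
\]
Let $g\in U$, and let $c_i\equiv a_i(g)\pmod p$ be integers with
$|c_i|\ge\kappa(n)$. Then $g$ is the value of a word consisting of exactly
$|c_i|$ copies of $x_i^{\operatorname{sgn}c_i}$ for each $i$.
\end{proposition}

\subsection{Growth constants and codes}

The function $F$ is nondecreasing, and $F(\lambda)\ge\lambda$ because
$|g|\ge\|g\|$. The number of values of positive words of length $R$ is
nondecreasing in $R$, and each value has $\|g\|=R$. Hence
$F(\lambda)\le\max(\lambda,\lambda_*)$, and so $F(\lambda)=\lambda$ for
$\lambda\ge\lambda_*$. Multiplying $g$ by $x_1^t$ if $g_{12}\ge0$, and by
$x_1^{-t}$ otherwise, is injective. For $t\geq 0$ it raises $\|g\|$ by $t$
and $|g|$ by at most $t$. Thus $F$ is $1$-Lipschitz. The finiteness of
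$\lambda_*$ is proved in Section \ref{numerical}.

\begin{definition}
A {\em code} with parameters $(w,H,R,A)$ is a set $S\subset\Gamma_w$ of
cardinality $e^H$ with the following properties.
\begin{enumerate}
\item All elements of $S$ have length at most $R$.
\item They all have the same superdiagonal, whose entries are nonnegative
and have sum $A$.
\item There are numbers $N_1,\dots,N_w$ such that every value of rows
$j+1,\dots,w$ occurring in $S$ occurs together with exactly $N_j$ values of
row $j$.
\end{enumerate}
\end{definition}

In particular $\prod_jN_j=e^H$.

\begin{lemma}\label{extract}
Given $\epsilon,M>0$, the following holds for all large $K$. Suppose that
$H\ge Kw^2$ and that $S_0\subset\Gamma_w$ consists of at least $e^H$
elements of length at most $R\le MH$. Then, after a sign change, $S_0$
contains a code of cardinality $e^{H'}$ with $|H'-H|\le\epsilon H$.
\end{lemma}

\begin{proof}
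We may assume $|S_0|=\lceil e^H\rceil$. Keep the elements with the most
common superdiagonal, losing a factor of at most $(2R+1)^w$, and make that
superdiagonal nonnegative by a sign change. Group the elements according to
rows $2,\dots,w$. Keep the groups whose sizes lie in the dyadic range
containing the most elements, and trim them to a common size. This loses a
factor of at most $2+2\log_2|S_0|$. Repeat with row $2$, keeping or
discarding whole groups, and continue downward. Since $w\le\sqrt H$, the
total loss is $\exp(O_M(\sqrt H\log H))$.
\end{proof}

\begin{proposition}\label{upper}
For every $\epsilon>0$ there is a $K$ with the following property. Fix a
code with parameters $(w,H,R,A)$, where $H\ge Kw^2$. Along any sequence of
groups of type $A_n$ with $p\to\infty$ and $\lambda$ bounded, we eventually
have
\[
\frac{\diam U}{\log|U|}\le(1+\epsilon)\frac{R-A}{H}
+\max\Bigl(\lambda,\ (1+\epsilon)\frac AH+\epsilon\Bigr).
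\]
\end{proposition}

\section{Proof of Proposition \ref{positive}}

By a sign change we may assume that all the $c_i$ are positive. In this
section $\ell=\lceil\log_2p\rceil$ and $k=\lceil\sqrt p\rceil$.

\subsection{Groups of bounded rank}

\begin{lemma}\label{bounded}
Fix an irreducible root system and let $p>3$ be prime. There is a bound
$B_0=O(\sqrt p\log p)$, with constant depending on the root system, such
that whenever $c_i\ge B_0$ and $c_i\equiv a_i(g)$ for all $i$, the element
$g$ is the value of a positive word of content $(c_i)$.
\end{lemma}

\begin{proof}
Let $U_h$ be generated by the root subgroups of height at least $h$. Then
$U_2$ is the common kernel of the $a_i$, and the commutator
$[x,y]=xyx^{-1}y^{-1}$ induces a bilinear map
$U_h/U_{h+1}\times U/U_2\to U_{h+1}/U_{h+2}$. Every positive root $\beta$
of height $h+1\ge2$ has the form $\gamma+\alpha_i$ with $\gamma$ a positive
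root. The Chevalley commutator relation \cite{St} then gives
$[\varepsilon_\gamma(t),x_i]\equiv\varepsilon_\beta(Nt)$ modulo $U_{h+2}$,
where $1\le|N|\le3$.

A {\em switch} for $\delta\in U_h/U_{h+1}$ is a pair $(u,v)$ of positive
words with the same content such that $uv^{-1}$ lies in $U_h$ and
represents $\delta$. Concatenating two switches of height $h$ adds their
classes. The pair $(x_i^sx_j^t,\,x_j^tx_i^s)$ is a switch for
$st\,[x_i,x_j]$. Every residue has the form $sk+s'$ with $0\le s,s'\le k$,
so every root element of height $2$ has a switch of length $O(k)$.

Suppose that $(u,v)$ is a switch for $\delta$. Then $(ux_iv,\,vx_iu)$ is a
switch for $[\delta,vx_i]$, and $(vu,uv)$ is a switch for $[v,\delta]$.
Their concatenation is a switch for $[\delta,x_i]$. By induction, every
root element of height at least $2$ has a switch of length $O(k)$.

Take a switch for $\varepsilon_\beta(2^j)$ for every $\beta$ of height at
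least $2$ and every $0\le j<\ell$. Concatenate them in a fixed order,
choosing one of the two words from each. The content is $O(k\ell)$ and does
not depend on the choices. Modulo $U_{h+1}$, the choices of height greater
than $h$ have no effect, while those of height $h$ multiply the product by
an arbitrary element of the central subgroup $U_h/U_{h+1}$. Making the
choices in order of increasing height, we obtain every element of one coset
of $U_2$. Appending powers of the $x_i$ gives all larger contents.
\end{proof}

\subsection{Steering a sequence of coordinates}

Consider coordinates $z_0,\dots,z_m\in\Z/p\Z$, all initially zero, and let
$X_i$ be the move that adds $z_{i-1}$ to $z_i$. A {\em pulse} assigns a new
value to $z_0$ and then performs $X_1,\dots,X_m$. We also allow the last
move $X_m$ to be repeated a fixed number of times in each pulse.

\begin{lemma}\label{steer}
Perform $\ell+1$ pulses, with values $1,2,4,\dots,2^\ell$. One can insert
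at most $5\ell$ copies of each $X_i$, between and after the pulses, so that
$z_1,\dots,z_m$ end with any prescribed values.
\end{lemma}

\begin{proof}
Work with integers, so that every coordinate is nondecreasing. Say that a
coordinate {\em climbs} if its successive values begin with $0,1$, each
value $v$ with $1\le v<p$ is followed by one that is at most $2v$, and the
last value is at least $p$. Then $z_0$ climbs.

Suppose that the moves $X_1,\dots,X_{i-1}$ have been inserted and that
$z_{i-1}$ climbs. A pulse changes $z_{i-1}$ only once, so each value of
$z_{i-1}$ is held at some moment outside the pulses. For each $0\le j<\ell$
one of these values lies in $[2^j,2^{j+1})$. Insert four copies of $X_i$ at
a moment when it is held.

If $1\le r<p$, the largest value of $z_{i-1}$ not exceeding $r$ is greater
than $r/2$. Thus every residue is a sum of at most $\ell$ values of
$z_{i-1}$, and at most $\ell$ further insertions give $z_i$ its prescribed
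final residue.

It remains to check that $z_i$ climbs when $i<m$. Its first increment is
$1$. An increment in $[2^j,2^{j+1})$ with $1\le j\le\ell$ is preceded by
four increments of size at least $2^{j-1}$, so it does not double $z_i$.
Any larger increment occurs after $z_i$ has reached
$4\cdot2^{\ell-1}\ge p$. The final value is at least $p$ for the same
reason.
\end{proof}

\subsection{Generating one column}\label{columnsec}

We use the representations in the Appendix. A vector has coordinates $u_i$,
together with coordinates $v_i$ outside type $A_n$, and one more coordinate
$y$ in type $B_n$. For $i<n$ the move $x_i$ subtracts $u_i$ from $u_{i+1}$
and adds $v_{i+1}$ to $v_i$. Let $e$ be the vector with $u_1=1$ and all
other coordinates zero. Its stabilizer is $\langle x_2,\dots,x_n\rangle$,
and $ge$ has $u_1=1$ and $u_2=-a_1(g)$.

A {\em source word} is a positive word with $k$ copies of each of $x_1$ and
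$x_2$. We can pass from $x_1^kx_2^k$ to $x_2^kx_1^k$ by $k^2\ge p$ adjacent
transpositions, each of which changes the value by the same generator of
the center of the Heisenberg group $\langle x_1,x_2\rangle$. Consequently,
on a vector with $u_1=1$, a suitable source word gives $u_3$ any value we
please, and so does the inverse of a suitable source word. The only other
coordinates affected are $u_2$, $v_1$ and $v_2$. Every source word adds
$kv_3$ to $v_2$.

\begin{lemma}\label{column}
Let $n\ge2$ in type $A_n$, and let $n\ge6$ otherwise. There is a bound
$B=O(k\ell)$ such that, if $c_1\ge B$ and $c_1\equiv a_1(g)$, then $ge=We$
for a positive word $W$ containing $x_1$ exactly $c_1$ times, $x_2$ at most
$B$ times, and each other letter $O(\ell)$ times.
\end{lemma}

\begin{proof}
In type $A_n$ put $z_i=(-1)^iu_{i+3}$, so that $X_i=x_{i+2}$. A source word
followed by $x_3,\dots,x_n$ is a pulse. Starting from $e$, perform $x_1$
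exactly $c_1-(\ell+2)k$ times. Use Lemma \ref{steer} to set
$u_4,\dots,u_{n+1}$, and then one more source word to set $u_3$. The
coordinate $u_2$ is correct automatically.

In the other types we apply inverse letters to $ge$ until all the $v_i$
(and $y$) vanish. We shall use $x_1^{-1}$ and $x_2^{-1}$ a total of
$O(k\ell)$ times, and each other inverse letter $O(\ell)$ times. The type
$A_{n-1}$ construction produces the remaining vector from $e$, so this
suffices.

Put $q=n$ and $x_*=x_n$ in types $B_n$ and $C_n$. Put $q=n-1$ and
$x_*=x_{n-1}x_n$ in type $D_n$. A {\em backward pulse with input $\nu$}
consists of the inverse of a source word, followed by
$x_3^{-1},\dots,x_{q-1}^{-1},x_*^{-1}$. The source word is chosen so that
$u_q=\nu$ when $x_*^{-1}$ is performed. This is possible for every $\nu$
and every current vector. Undoing a backward pulse acts on the coordinates
$z_i=v_{q-i}$, $0\le i\le q-2$, as a pulse in the sense of Lemma
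\ref{steer}.

In type $D_n$, begin with one backward pulse in which $x_*$ is replaced by
$x_n$, choosing the input so that $u_n=v_n$ afterwards. Subsequent moves
will preserve this equality, and we write $y$ for the common value. By the
formulas in the Appendix, a backward pulse now has the effect
\begin{align*}
&v_q\mapsto v_q-\nu &&\text{in type }C_n,\\
&y\mapsto y'=y+\nu,\qquad v_q\mapsto v_q-y-y' &&\text{in types }B_n,D_n.
\end{align*}
Hence there is a fixed sequence of $\ell+1$ inputs that takes $v_q$ through
the values $2^\ell,2^{\ell-1},\dots,1,0$. In types $B_n$ and $D_n$ this
requires a particular starting value $y_*$ of $y$, which we choose so that
$y$ ends at $0$.

We first reach the required starting position. In types $B_n$ and $D_n$,
two backward pulses taking $y$ to $y'$ and then to $y_*$ subtract
$y+2y'+y_*$ from $v_q$. We choose $y'$ to make $v_q=2^\ell$.

In type $C_n$, the quantity $Q=\sum u_iv_i$ is preserved by
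$x_1,\dots,x_{n-1}$, and a backward pulse subtracts $\nu^2$ from it. The
sum and the sum of squares of three inputs can be prescribed independently.
Indeed, for $p>3$ the form $\nu_1^2+\nu_2^2+\nu_3^2$ is nondegenerate on
the plane $\nu_1+\nu_2+\nu_3=0$, so it takes every value there. We use three
backward pulses to make $v_q=2^\ell$, and to arrange that $Q$ will vanish
after the fixed sequence of inputs.

Lemma \ref{steer} now gives a sequence of pulses and inserted moves leading
from zero to the current values of $v_2,\dots,v_q$. Run it in reverse,
choosing each source word when it is needed so as to supply the fixed
inputs. The inserted moves are among $x_2^{-1},\dots,x_{q-1}^{-1}$ and do
not affect $v_q$ or $y$. At the end $v_2,\dots,v_n$ and $y$ vanish. So does
$\sum u_iv_i$: in type $C_n$ by construction, and in types $B_n$ and $D_n$
because the vector is isotropic. Since $u_1=1$, we also have $v_1=0$.
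\end{proof}

\subsection{The diameter of $U$}

\begin{proof}[Proof of Proposition \ref{positive}]
Lemma \ref{column} writes $g=Wg'$ with $g'\in\langle x_2,\dots,x_n\rangle$,
using all $c_1$ copies of $x_1$. Repeat with $g'$, and so on. Before the
$i$th stage, the letter $x_i$ has been used at most $B+O(n\ell)$ times. If
$C_0$ is large, at least $B$ copies remain, and the $i$th stage uses them
all. In type $A_n$ we finish with a power of $x_n$. In the other types we
finish with Lemma \ref{bounded} once the rank is at most $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For $p=3$ the upper bound follows from \eqref{ET}, so we may assume that
Proposition \ref{positive} applies. Write $\kappa=\kappa(n)$, and represent
$a_i(g)$ by an integer $t_i$ with $|t_i|\le\lfloor p/2\rfloor$. Let
$c_i=t_i$ if $|t_i|\ge\kappa$. Otherwise let $c_i=\pm\kappa$, with
$c_it_i\ge0$. Applying the proposition to $g\prod_ix_i^{c_i-t_i}$ gives
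\[
|g|\le\sum_i\bigl(|c_i|+|c_i-t_i|\bigr)
\le n\max\bigl(\lfloor p/2\rfloor,\,2\kappa\bigr).
\]
If $\sqrt p\le n$, then $\kappa=O(n\log p)$. If $\sqrt p>n$, then
$2\kappa\le\lfloor p/2\rfloor$ unless $p$ is bounded, in which case
$\kappa$ is bounded too. This proves the displayed bounds, and equality
follows for $p\ge Cn\log2n$ after enlarging $C$. Conversely, equality and
\eqref{ET} imply that $p$ is at least a constant multiple of $n\log p$, and
hence of $n\log n$.
\end{proof}

\begin{rem}
Lemma \ref{bounded} applies to every irreducible root system. The same
deduction therefore gives $\diam U=n(p-1)/2$ in the exceptional types for
all sufficiently large primes $p$.
\end{rem}

\section{Proof of Proposition \ref{upper}}

We now work with upper unitriangular matrices, so the move $x_i$ adds row
$i+1$ to row $i$. The plan is to reduce a matrix to the identity by moves
that come almost entirely from the code $S$, and to spread these moves
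evenly among the generators.

The {\em load} of a word at position $i$ is the exponent sum of $x_i$, and
its {\em excess} is twice the number of inverse letters. The length is the
sum of the loads and the excess. For each element of $S$ fix a word of
length at most $R$. These words all have the same nonnegative loads, with
sum $A$, and each has excess at most $R-A$. Every other word constructed in
the next two subsections is positive.

For an interval $I$ of rows, let $U(I)$ be the unitriangular group on $I$.
A {\em correction} on $I$ is a positive word with load $\kappa(|I|)$ at
each position within $I$, and with no other letters. By Proposition
\ref{positive}, its value can be any element of $U(I)$ whose superdiagonal
entries all equal $\kappa(|I|)$.

Fix a large even integer $r$, depending on $\epsilon$, and take $K=r^5$. In
this section the constants in $O(\cdot)$ are absolute, while terms
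$o(\cdot)$ may depend on $r$, on $S$ and on the sequence of groups. Since
$\lambda$ is bounded, we have $n\to\infty$ and $p=O(n^{3/2})$ eventually.
Let $d=\lceil\log n\rceil$, and let $h$ be the least multiple of $rd$ with
$2r^6h\ge n+1$. Put
\[
b=r^4h,\qquad m=2r^2b,\qquad
L=w\Bigl\lceil\frac{(1+1/r)\,d\log p}{H}\Bigr\rceil,\qquad
c=\frac{bL}{dw}.
\]
Then $m=(1+o(1))n$ and $c=(1+1/r+o(1))\,b\log p/H$.

\subsection{The contribution of a single strip}

\begin{lemma}\label{strip}
Let $I,G,J$ be consecutive intervals of rows, from top to bottom, with
$|I|=h$, $w+2\le|G|\le(r+1)h$ and $|J|=b$. There are an element
$g_0\in U(I\cup G\cup J)$ and a set $Y$ of $h\times b$ matrices, of density
$1-o(1)$, with the following property. For each $X\in Y$, the matrix
obtained from $g_0$ by replacing its $I\times J$ block with $X$ is the
value of a word on these rows with excess at most $c(h+2w)(R-A)$. The loads
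of this word are nonnegative and are bounded by the sum of
\begin{enumerate}
\item[(i)] $cA$ at the first $h+w$ positions;
\item[(ii)] $O(rh\log p)$ at the first $(r+2)h$ positions;
\item[(iii)] $cw^2+o(m\log p)$ at every position.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $J$ into consecutive intervals $J_1,\dots,J_{b/d}$ of length $d$.
For each $j$ we construct a word $W_j$, and follow its action on the
columns $J_j$ of the identity matrix. Thus each row has a value in
$V=\F_p^d$. Let $\sigma$ be the row two above the first row of $J_j$.

{\em The construction.} The word $W_j$ has $L$ rounds. Round $t$ begins by
doing the following for $k=1,\dots,w$. First, a correction on the $d+2$
rows from $\sigma$ to the end of $J_j$ gives row $\sigma$ a value
$\mu_{t,k}\in V$. Then we perform the {\em sweep}
$x_{\sigma-1},x_{\sigma-2},\dots$ up to the top of $I$. Any $\mu_{t,k}$ is
attainable, because the rows $J_j$ always form a basis of $V$, and the
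correction may add any combination of them to row $\sigma$. We take the
$\mu_{t,k}$ to be independent and uniform, and denote their collection by
$\mu$.

To finish round $t$, consider the {\em windows} of $w$ consecutive rows that
meet $I$ and whose first row is congruent to $t$ modulo $w$. In each window
apply an independent uniform element of $S$, using its fixed word, with two
conventions. If the window extends above $I$, delete the letters that would
change rows above $I$. If it extends below $I$, choose only among the
elements of $S$ that agree with a fixed $s_0\in S$ in the rows below $I$.
All windows lie above $\sigma$. The rows of $W_j$ below $I$ therefore do
not depend on the choices from $S$.

{\em The distribution of the result.} After the sweeps of round $t$, row
$\sigma-f$ in the swept range has value
\[
\sum_{k=1}^w\binom{f-1+w-k}{w-k}\mu_{t,k}
+(\text{terms determined by earlier rounds}).
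\]
The coefficients are polynomials in $f$ of degrees $w-1,\dots,0$, with
leading coefficients invertible modulo $p$ once $p>w$. By the Vandermonde
determinant, any $w$ consecutive rows in the swept range are now
independent and uniform, conditionally on the earlier rounds.

For $i\in I$, let $\zeta_i$ be the list, over all rounds, of the $i$th rows
of the chosen elements of $S$. Condition on $\zeta_{i'}$ for all $i'>i$.
Row $i$ occupies each place in a window equally often, so $\zeta_i$ is
uniform on a set of size
\[
(N_1\cdots N_w)^{L/w}\ge|V|^{1+1/r}.
\]
The values of the rows below $i$, at every stage, are now functions of
$\mu$ alone. In each round the element of $S$ adds to row $i$ a linear
combination of lower rows in its window, with coefficients given by
$\zeta_i$.

Take two different values of $\zeta_i$, and let $t$ be the last round in
which they differ. For large $p$ they differ modulo $p$ in this round.
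Conditionally on the earlier rounds, the contribution of round $t$ to the
difference between the two final values of row $i$ is uniform in $V$. Later
rounds contribute nothing. The two final values thus agree with probability
$1/|V|$.

Let $P$ be the distribution of the final value of row $i$, given $\mu$ and
the $\zeta_{i'}$ with $i'>i$. We have shown that
\[
\mathbb E\sum_{v\in V}P(v)^2\le|V|^{-1}+|V|^{-1-1/r}.
\]
By Cauchy--Schwarz, the expected total variation distance from $P$ to the
uniform distribution is at most $|V|^{-1/(2r)}$. This is at most $n^{-3}$
for large $p$. The final values of the lower rows are functions of the
variables on which we conditioned. Replacing the rows by uniform ones in
turn, from the top down, shows that their joint distribution given $\mu$ is
on average within $hn^{-3}$ of uniform. Fix a $\mu$ that does at least as
well as the average. The possible $I\times J_j$ blocks of $W_j$ then form a
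set $Y_j$ of density at least $1-hn^{-3}$.

{\em Combining the columns.} Let $W=W_{b/d}\cdots W_1$. The word $W_j$
fixes the standard columns belonging to later intervals. Once the $W_{j'}$
with $j'>j$ are chosen, the $I\times J_j$ block of $W$ is therefore the
image of the corresponding block of $W_j$ under an affine bijection.
Choosing the words in decreasing order of $j$, we obtain at least
$\prod_j|Y_j|$ different $I\times J$ blocks. They form a set $Y$ of density
at least $1-bhn^{-3}=1-o(1)$.

The rows of $W$ below $I$ are fixed, and so is its superdiagonal.
Multiplying on the right by a correction on $I\cup G$, we can make its
diagonal block on $I\cup G$ equal to a fixed matrix. This changes neither
the columns $J$ nor the fact that the rows below $I$ are fixed. All entries
outside $I\times J$ are now independent of the choices.

{\em The cost.} There are $cw$ rounds in all. In $w$ successive rounds, the
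elements of $S$ put a load of at most $A$ on any position, and at most
$h+2w$ of them are used. This gives (i) and the bound on the excess. The
last correction gives (ii), since $\sqrt p=o(h)$. There are $cw^2$ sweeps.
Finally, each position is involved in the small corrections for at most
three values of $j$, and these contribute at most
$3Lw\,\kappa(d+2)=o(m\log p)$.
\end{proof}

\subsection{Clearing an interval of rows}

Lemma \ref{strip} produces only most blocks $X$. We obtain all of them by
sharing one translation among $r$ strips. First we record a way to move
independent rows upward.

\begin{lemma}\label{raise}
Suppose that a matrix has $f$ columns and that its rows with index at least
$s$ have rank $f$. A positive word on these rows, with loads at most $f$,
makes rows $s,\dots,s+f-1$ independent.
\end{lemma}

\begin{proof}
For $j=s,\dots,s+f-1$ in turn, let $t\ge j$ be the first row outside the
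span of rows $s,\dots,j-1$, and perform $x_{t-1},\dots,x_j$. Row $j$ becomes
congruent to row $t$ modulo that span.
\end{proof}

\begin{lemma}\label{clear}
Let $Z$ be a matrix with $b$ columns whose last $b$ rows are independent.
Let $T$ and $T'$ be intervals of $rh$ rows, with $T'$ below $T$, and
suppose that $Z$ has at least $2b$ rows from the start of $T'$ onward.
There is a word that makes rows $T$ zero and involves no rows above $T$. It
is a product of
\begin{enumerate}
\item $r+2$ words from Lemma \ref{strip}, each starting at a fixed offset
from the start of $T'$, the offset being a multiple of $h$;
\item one correction on the $(r+1)h$ rows beginning at the start of $T'$;
\item two positive words with loads at most $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $T'$ into strips $I_1,\dots,I_r$ of $h$ rows. Let $I_{r+1}$ be the
next $h$ rows, skip $w+2$ rows, and let $J$ be the following $b$ rows. Use
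Lemma \ref{raise} to make the block $Z_J$ invertible. It remains invertible
under any word from Lemma \ref{strip} with this interval $J$. Such a word
gives its strip the value $XZ_J$ plus terms independent of $X$, and its
effect on all other rows is independent of $X$.

Apply Lemma \ref{strip} to $I_1,\dots,I_r$ in this order. The choice made
for one strip has no effect on the others. We can therefore give these
strips any values $Z_s\in Y'_s$, where the $Y'_s$ are fixed sets of density
$1-o(1)$. Next apply Lemma \ref{strip} twice to $I_{r+1}$. The sum of two
subsets of density greater than $1/2$ in a finite abelian group is the
whole group, so $I_{r+1}$ can be given any value $\xi$.

Put $\kappa=\kappa((r+1)h)$, and let $C_1$ be the invertible $h\times h$
matrix $\Id+\kappa E_{h,1}$. Let $C$ consist of $r$ copies of $C_1$ stacked
vertically. Apply a correction on $T'\cup I_{r+1}$ with value
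\[
\begin{pmatrix}P&PC\\0&P'\end{pmatrix},
\]
where $P$ and $P'$ are fixed unitriangular matrices with superdiagonal
entries $\kappa$. The remaining superdiagonal entry is also $\kappa$, as
required. The rows $T'$ become $P(Z_s+C_1\xi)_{s\le r}$.

Given any matrices $Z_1^*,\dots,Z_r^*$, a uniform $\xi$ satisfies
$Z_s^*-C_1\xi\in Y_s'$ for all $s$ with probability $1-o(1)$. Hence we can
give the rows $T'$ any value, without changing the rows above them.

Finally, apply Lemma \ref{raise} to the matrix that has the identity in
rows $T'$ and zeros above. This gives a fixed positive word, on the rows
from the top of $T$ to the bottom of $T'$, whose $T\times T'$ block is
invertible. Choose the value of rows $T'$ so that this word makes rows $T$
zero.
\end{proof}

\subsection{The diameter of $U$ in type $A_n$}

\begin{proof}[Proof of Proposition \ref{upper}]
Given $g\in U$, choose a unitriangular $m\times m$ matrix $M$ with upper
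left corner $g$. We shall reduce $M$ to the identity. Deleting the letters
$x_i^{\pm1}$ with $i>n$ then gives a word for $g^{-1}$.

{\em The order of the reduction.} Divide the rows and columns into $2r^2$
blocks of size $b$. For $t=2r^2,\dots,1$ we make the columns in block $t$
equal to those of the identity, using only the first $tb$ rows. This does
not disturb the later columns. Let $Z$ be the part of block column $t$
lying in these rows.

For each $s\le t-3$, divide row block $s$ into $r^3$ intervals $T$ of
length $rh$. Clear all these intervals from the top down by Lemma
\ref{clear}, and call each application a {\em step}. For half of the
intervals in block $s$, let $T'$ start in block $s+1$. For the other half,
let it start in block $t-2$. The number of steps, over all $t$, for which
$T'$ starts in a given block $u$ is at most
\[
\tfrac12r^3\bigl((2r^2-u-1)+(u-1)\bigr)\le r^5.
\]
Put $\Delta=h/r$. Each block contains $r^5$ multiples of $\Delta$, so we
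may arrange that the intervals $T'$ of all the steps start at distinct
multiples of $\Delta$.

{\em Signs.} For each position $i$ keep an integer $z_i\equiv a_i(M)$, with
$|z_i|\le(p-1)/2$ initially, and update it by the exponent sums of the
words performed. Each step can be carried out after any sign change: apply
Lemma \ref{clear} to $DZ$, where $D$ is a diagonal matrix of signs, and
conjugate the resulting word by $D$. We choose the signs so that every
$z_i$ moves in the direction of zero, possibly passing it. Loads and excess
are measured before the sign change.

{\em Finishing a block column.} After the steps for $t$, the matrix $Z$ is
supported on the union $Q$ of blocks $t-2,t-1,t$ (those that exist). Let
$M_Q$ be the diagonal block of $M$ on $Q$. We finish by multiplying by
$g'M_Q^{-1}$, where $g'$ is any unitriangular matrix on the part of $Q$
above block $t$.

Say that position $i$ {\em closes} at this stage if $i+1$ lies in block
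$t$. It is never used afterwards. The superdiagonal of $g'M_Q^{-1}$ is
$-z_i$ at the closing positions, and can be prescribed freely at the other
positions within $Q$. Put $\kappa=\kappa(3b)=O(b\log p)$. If a closing
position has $|z_i|<\kappa$, first use a power of $x_i$ to make
$|z_i|=\kappa$. Now apply Proposition \ref{positive}, with $c_i=-z_i$ at
the closing positions, and with $c_i=\pm\kappa$ directed towards zero at
the others. Closing position $i$ costs at most $\max(|z_i|,2\kappa)$
letters. The position takes part in at most two other such multiplications,
each with load $\kappa$.

{\em Loads.} Suppose that a component of each step, at a fixed offset from
$T'$, puts a load of at most $l$ on an interval of length $f$. Its total
contribution to any one position, over all steps, is at most
$l(f/\Delta+1)$. The terms (i) of Lemma \ref{strip} therefore contribute at
most
\[
(r+2)^2cA=\bigl(1+O(1/r)\bigr)\frac AH\cdot\frac{m\log p}2.
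\]
The terms (ii) and the correction in Lemma \ref{clear} contribute
$O(r\cdot rh\log p\cdot r^2)=O(b\log p)$. Since $H\ge r^5w^2$, the terms
(iii) contribute
\[
O(r\cdot cw^2\cdot b/\Delta)+o(m\log p)=O(rb\log p)=O(m\log p/r).
\]
The number of steps is bounded in terms of $r$, so the words from Lemma
\ref{raise} contribute $o(m\log p)$. Thus the total load at any position
before it closes is at most
\[
\Lambda=\Bigl(\bigl(1+O(1/r)\bigr)\frac AH+O(1/r)\Bigr)\frac{m\log p}2.
\]
The load from a single step or finishing multiplication is at most
\[
\Lambda_1=(r+2)cA+O(m\log p/r)=O\Bigl(\frac{1+A/H}{r}\Bigr)m\log p.
\]

Suppose that $z_i$ does not reach or pass zero before position $i$ closes,
and that $|z_i|\ge\kappa$ at that time. Then the total load, including the
closing, is the initial value of $|z_i|$. In every other case
$|z_i|\le\max(\Lambda_1,\kappa)$ just before closing. Hence the total load
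at each position is at most
\begin{equation}\label{load}
\max\bigl((p-1)/2,\ \Lambda+\Lambda_1+2\kappa\bigr).
\end{equation}

{\em Excess.} There are at most $\frac12(2r^2)^2r^3$ steps, so the total
excess is at most
\[
2r^7(r+2)\,c\,(h+2w)(R-A)
=\bigl(1+O(1/r)\bigr)\frac{R-A}{H}\cdot\frac{m^2\log p}2.
\]
Add to this the bounds \eqref{load} for $1\le i\le n$. Both
$\frac12m^2\log p$ and $\frac12nm\log p$ are $(1+o(1))\log|U|$, while
$n(p-1)/2=\lambda\log|U|$. Taking $r$ large in terms of $\epsilon$ proves
the proposition.
\end{proof}

\section{A lower bound for the diameter}

Throughout this section $U$ has type $A_n$.

\begin{proposition}\label{lower}
Suppose that $p\to\infty$ and $\lambda\to\lambda_\infty<\infty$ along a
sequence of groups. Then
\[
\liminf\frac{\diam U}{\log|U|}\ge F(\lambda_\infty).
\]
If $\diam U=n(p-1)/2$ throughout the sequence, then
$\lambda_\infty\ge\lambda_*$.
\end{proposition}

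\begin{proof}
Put $H=\frac12n(n-1)\log p$. Since $n\to\infty$, we have $H\sim\log|U|$ and
$H/(n+1)^2\to\infty$. There are $e^H$ elements of $U$ with $a_i=(p-1)/2$
for every $i$. Shortest words for them define distinct elements of
$\Gamma_{n+1}$, each of length at most $\diam U$. Every superdiagonal entry
of these elements has absolute value at least $(p-1)/2$, so
$\|g\|\ge\lambda H$. Thus $\rho(n+1,H,\lambda')\le\diam U$ whenever
$0\le\lambda'\le\lambda$. The first assertion follows from the definition
and continuity of $F$.

A word with $a_i=(p-1)/2$ contains at least $(p-1)/2$ letters $x_i^{\pm1}$,
with equality only if all of them are $x_i$. If $\diam U=n(p-1)/2$, all the
words above are therefore positive and have that length. Hence
$\rho^+(n+1,H)\le\lambda\log|U|$, which gives the second assertion.
\end{proof}

\subsection{Bounds for the growth constants}\label{numerical}

\begin{proof}[Proof of Theorem \ref{asymptotic}(c)]
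The lower bounds use only the commutation of distant generators, as in
\cite{ET}. The rates $7$ and $4$ are those of the locally free group and
semigroup \cite{VNB}; we include the short count.

Among the shortest words for an element of $\Gamma_w$, choose one whose
sequence of indices $i_1,\dots,i_R$ is lexicographically least. Then
$i_{t+1}\ge i_t-1$, and consecutive letters with equal indices have equal
signs. Give the word the weight $\prod_t2^{i_t-i_{t+1}}$, which is at least
$2^{-w}$. The possible next letters have total weight at most
$4+1+2\sum_{j\ge1}2^{-j}=7$. So at most $2w\,2^w7^{R-1}$ elements have
length $R\ge1$. For positive words, the corresponding total weight is
$2+1+1=4$. Since $w=o(H)$ when $H/w^2\to\infty$, we get $F(0)\ge1/\log7$
and $\lambda_*\ge1/\log4$.

For the upper bounds, let $p\to\infty$. There are $2^{M-1}$ tuples of
positive integers with sum $M$, and $2\cdot3^{M-1}$ tuples of nonzero
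integers whose absolute values have sum $M$. Take $M=(1+o(1))\log_2p$ in
the first case and $M=(1+o(1))\log_3p$ in the second, large enough that for
some $L\le M$ the set $\mathcal C$ of such tuples of length $L$ has at
least $p$ elements. For large $p$ these tuples are distinct modulo $p$, and
their entries are nonzero modulo $p$.

In rank $f+2$, use the coordinates $z_0,\dots,z_f$ and the moves $X_i$ from
the type $A$ case of Lemma \ref{column}. Starting from $e$, perform $L$
rounds. In round $t$ a source word sets $z_0=\mu_t$, and we then perform
$X_1^{c_{1,t}},\dots,X_f^{c_{f,t}}$. Choose the $\mu_t\in\F_p$ and the
tuples $c_i\in\mathcal C$ independently and uniformly.

Fix $c_1,\dots,c_{i-1}$. The value of $z_{i-1}$ after round $t$ is a
nonzero multiple of $\mu_t$ plus a function of $\mu_1,\dots,\mu_{t-1}$. By
considering the last round in which they differ, we see that two distinct
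choices of $c_i$ give the same final $z_i$ with probability $1/p$. By
Jensen's inequality, the Shannon entropy of the final $z_i$, given $\mu$
and $c_1,\dots,c_{i-1}$, is at least
$-\log(1/p+1/|\mathcal C|)\ge\log(p/2)$. The chain rule now shows that, for
some fixed $\mu$, these words take $e$ to at least $(p/2)^f$ different
vectors. They all have length $fM+2L\lceil\sqrt p\rceil$.

Take $n=p$, and do this in each subgroup $\langle x_j,\dots,x_n\rangle$ of
rank at least $3$, keeping one word for each vector obtained. Multiply one
word from each family, in order of increasing $j$. The products are
distinct, because each subgroup is the stabilizer of the vector used in the
preceding one. We obtain $e^H$ distinct elements of $U$, and hence of
$\Gamma_{n+1}$, where $H\geq(1-o(1))\frac12n^2\log p$. The words have a
common length $(1+o(1))\frac12n^2M$, and they are positive in the first
case. Therefore $\lambda_*\le1/\log2$ and $F(0)\le1/\log3$.
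\end{proof}

\subsection{The asymptotic formula and the threshold}

\begin{proof}[Proof of Theorem \ref{asymptotic}(a)]
It suffices to consider sequences with $p\to\infty$ along which $\lambda$
has a limit $\lambda_\infty\in[0,\infty]$. If $\lambda_\infty=\infty$, then
eventually $F(\lambda)=\lambda$, and $\diam U=\lambda\log|U|$ by Theorem
\ref{exact}.

Suppose that $\lambda_\infty$ is finite, and let $0<\epsilon<1$. The
definition of $F$ and Lemma \ref{extract} give a code with parameters
$(w,H',R,A)$, with $H'/w^2$ as large as we please, such that for some $H$
\[
R\le(F(\lambda_\infty)+\epsilon)H,\qquad A\ge\lambda_\infty H,\qquad
|H'-H|\le\epsilon H.
\]
Then $(1+\epsilon)A/H'\ge\lambda_\infty$, so Proposition \ref{upper}
eventually gives
\[
\frac{\diam U}{\log|U|}\le(1+\epsilon)\frac{R}{H'}+\epsilon
\le\frac{1+\epsilon}{1-\epsilon}\bigl(F(\lambda_\infty)+\epsilon\bigr)
+\epsilon.
\]
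Let $\epsilon\to0$ and combine this with Proposition \ref{lower}. Since
$F(\lambda)\to F(\lambda_\infty)>0$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}(b)]
Again we pass to sequences, now with $n\to\infty$, along which $\lambda$
has a limit $\lambda_\infty$.

If $p\ge(\lambda_*+\epsilon)n\log n$, then $p\to\infty$ and
$\lambda_\infty\ge\lambda_*+\epsilon$. The case $\lambda_\infty=\infty$ is
covered by Theorem \ref{exact}. Otherwise, apply Lemma \ref{extract} to the
values of positive words of one length. This gives codes with $R=A$, with
$H/w^2$ arbitrarily large, and with $A/H\le\lambda_*+\epsilon/2$.
Proposition \ref{upper}, applied with a sufficiently small error parameter,
now gives $\diam U\le\lambda\log|U|=n(p-1)/2$ eventually.

If $p\le(\lambda_*-\epsilon)n\log n$, then
$\lambda_\infty\le\lambda_*-\epsilon$. Equality along such a sequence would
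force $p\to\infty$ by Theorem \ref{exact}, and would then contradict
Proposition \ref{lower}.
\end{proof}

\section{Appendix}

We describe the representations used in Section \ref{columnsec}. They are
the natural representations of the classical groups (the dual one in type
$A_n$); compare the appendix of \cite{ET}. Rescaling the simple root
elements is an automorphism of $U$ induced by the adjoint torus, so the
normalization does not affect the Cayley graph. In each formula, the right
sides refer to the old coordinates, and coordinates not mentioned are
unchanged.

In type $A_n$ the coordinates are $u_1,\dots,u_{n+1}$, and $x_i$ acts by
$u_{i+1}\mapsto u_{i+1}-u_i$. In the other types the coordinates are
$u_1,\dots,u_n,v_1,\dots,v_n$, together with $y$ in type $B_n$. For $i<n$
the generator $x_i$ acts by
\[
u_{i+1}\mapsto u_{i+1}-u_i,\qquad v_i\mapsto v_i+v_{i+1}.
\]
The last generator and the invariant form are as follows.

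\begin{center}
\begin{tabular}{c|c|c}
Type & Action of $x_n$ & Invariant form\\ \hline
$B_n$ & $y\mapsto y-u_n,\quad v_n\mapsto v_n+2y-u_n$ & $\sum u_iv_i+y^2$\\
$C_n$ & $v_n\mapsto v_n+u_n$ & $\sum(u_iv_i'-v_iu_i')$\\
$D_n$ & $v_{n-1}\mapsto v_{n-1}+u_n,\quad v_n\mapsto v_n-u_{n-1}$ &
$\sum u_iv_i$
\end{tabular}
\end{center}

In type $D_n$ the generators $x_{n-1}$ and $x_n$ commute. On vectors with
$u_n=v_n=y$, their product acts by $y\mapsto y-u_{n-1}$ and
$v_{n-1}\mapsto v_{n-1}+2y-u_{n-1}$. This is the last generator of type
$B_{n-1}$.

In the ranks considered in Lemma \ref{column}, $U$ is the semidirect
product of the group $\langle x_2,\dots,x_n\rangle$, which fixes $e$, and
the normal subgroup generated by the root subgroups whose roots involve
$\alpha_1$. An element of the latter subgroup is determined by its effect
on $e$. Hence $\langle x_2,\dots,x_n\rangle$ is the full stabilizer of $e$.

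\end{document}
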